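\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\hat}{\widehat}

\numberwithin{equation}{section}

\begin{document}

\title[Additive triples of bijections: a short proof]{A short proof of the asymptotic for additive triples of bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspacing

\begin{abstract}
Eberhard, Manners and Mrazovi\'c showed that, for odd $n$, there are $(e^{-1/2}+o(1))n!^3/n^{n-1}$ pairs of bijections $\{1,\dots,n\}\to\Z/n\Z$ whose sum is again a bijection. We give a short, self-contained proof, valid in every abelian group whose elements sum to zero. We keep their Fourier-analytic framework, but replace the analysis of the minor arcs by a single estimate derived from two elementary inequalities.
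\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an abelian group of order $n$, and let $S\subset G^n$ consist of the bijections $\{1,\dots,n\}\to G$. An \emph{additive triple of bijections} is a solution of $\pi_1+\pi_2=\pi_3$ in $S$. Write $s(G)$ for the number of such triples, and put $s_n=s(\Z/n\Z)$. The quotient $s(G)/n!$ counts the complete mappings of $G$, or equivalently the transversals of its addition table. For cyclic $G$ it also counts the placements of $n$ nonattacking semiqueens on an $n\times n$ torus.

Summing the equation over all coordinates shows that $s(G)=0$ unless $\sum_{x\in G}x=0$. This condition fails for cyclic groups of even order. It holds for all groups of odd order, as one sees by pairing $x$ with $-x$.

For odd $n$, Vardi~\cite{vardi} conjectured that $s_n/n!^2$ lies between two decaying exponentials, and Wanless~\cite{wanless} predicted the rate $e^{-n+o(n)}$. A series of upper bounds beginning with Cooper and Kovalenko~\cite{CK} reached this rate in work of Taranenko~\cite{taranenko} and of Glebov and Luria~\cite{GL}, while the lower bound of Cavenagh and Wanless~\cite{CW} remained far smaller. Eberhard, Manners and Mrazovi\'c~\cite{EMM} settled both conjectures with the following asymptotic.

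\begin{theorem}\label{thm:cyclic}
As $n\to\infty$ through odd integers,
\[
  s_n=(e^{-1/2}+o(1))\,n!^3/n^{n-1}.
\]
\end{theorem}

Their argument applies to all abelian groups of odd order, and Eberhard~\cite{E} extended it to even order. We prove the result directly in that generality.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $n$ with $\sum_{x\in G}x=0$. Then, uniformly in $G$,
\[
  s(G)=(e^{-1/2}+o(1))\,n!^3/n^{n-1}.
\]
\end{theorem}

The proof in~\cite{EMM} is a form of the circle method, and most of its length goes into the minor arcs. These are divided into three ranges of entropy and handled with four bounds, which come from Parseval's identity, a Gaussian integral, a saddle-point estimate, and a recurrence controlled by products of matrices. The proof in~\cite{E} refines the recurrence to cope with $2$-torsion. The same three authors later treated all finite groups and obtained a second-order term~\cite{EMM2}, again with separate sparse and dense ranges and a special analysis of $2$-torsion. They also developed a variant for quasirandom Latin squares~\cite{EMM3}, whose hypothesis excludes abelian groups.

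Here one estimate, Proposition~\ref{prop:minor}, covers all the minor arcs. It needs no entropy ranges, recurrence or saddle-point analysis, and torsion plays no part in it. It rests on two short lemmas. The first is a pointwise bound on Fourier coefficients, obtained from a permanent inequality of Aaronson and Hance~\cite{AH}. The second is a crude form of the ``sparseval'' bound of~\cite{EMM}. What is new is the observation that these two bounds suffice, once characters are sorted by how many distinct values their coordinates take. The Fourier reduction and the major arc calculation are those of~\cite{EMM}, the latter in a compressed form. Everything we use is proved below.

\emph{Notation.} We write the dual group $\hat G$ additively, so $0$ is the trivial character and $(r+r')(x)=r(x)r'(x)$. The symbol $\E$ denotes a uniform average, and $(n)_m=n(n-1)\cdots(n-m+1)$. Implied constants depend only on the parameters shown as subscripts, and never on $G$.

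\section{Outline of the proof}\label{sec:outline}

For $\chi=(r_1,\dots,r_n)\in\hat G^n$ define the normalized Fourier coefficient
\[
  \phi(\chi)=\E_{\pi\in S}\,r_1(\pi(1))\cdots r_n(\pi(n)).
\]
Because $S=-S$, the number $s(G)$ also counts the solutions of $\pi_1+\pi_2+\pi_3=0$ in $S$. Orthogonality of characters therefore gives
\begin{equation}\label{eq:fourier}
  s(G)=\frac{n!^3}{n^n}\sum_{\chi\in\hat G^n}\phi(\chi)^3,
\end{equation}
and we must show that the sum is $(e^{-1/2}+o(1))n$.

\subsection{Preliminaries on \texorpdfstring{$\phi$}{phi}}

Call $\chi$ \emph{$m$-sparse} if exactly $m=m(\chi)$ of its coordinates are nonzero. Let $k=k(\chi)$ be the number of distinct values among these $m$ coordinates, let $a_1,\dots,a_k$ be their multiplicities, and put $a_0=n-m$. Permuting the coordinates of $\chi$ does not change $\phi(\chi)$, and the orbit of $\chi$ under such permutations has size
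\[
  N(\chi)=\frac{n!}{a_0!\,a_1!\cdots a_k!}.
\]

Adding the same $r\in\hat G$ to every coordinate multiplies $\phi(\chi)$ by $r(\sum_{x\in G}x)$, which is $1$ under the hypothesis of Theorem~\ref{thm:main}. This symmetry accounts for the factor $n$ in the answer, and lets us assume that $0$ is a most frequent coordinate. Accordingly we call $\chi$ \emph{centred} if $a_0\geq a_i$ for all $i$, and write $X_m$ for the set of centred $m$-sparse characters. Note that $X_m$ is a union of orbits, and is empty for $m\geq n$.

\subsection{Major and minor arcs}

We will evaluate the sum of $\phi(\chi)^3$ by dominated convergence in $m$. Section~\ref{sec:major} finds the limit of the contribution of $X_m$ for each fixed $m$. It then remains to bound $\sum_{\chi\in X_m}|\phi(\chi)|^3$ by a summable function of $m$ that does not depend on $G$.

Sections~\ref{sec:srh} and~\ref{sec:sparseval} show that, for $m$-sparse characters,
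\[
  |\phi(\chi)|\leq e^{O(m)}\frac{(m/n)^{m/2}}{\sqrt{k!}}
  \qquad\text{and}\qquad
  \sum_\chi|\phi(\chi)|^2\leq e^{O(m)}(n/m)^{m/2}.
\]
When these are multiplied, $n$ cancels. If $k>m/100$, the factorial then overwhelms the losses $e^{O(m)}$, so we never need to know their exact size. If $k\leq m/100$, there are so few orbits that the pointwise bound, in its precise form, suffices alone. The two cases are carried out in Section~\ref{sec:minor}.

\section{Major arcs}\label{sec:major}

The following is \cite[Proposition~3.1]{EMM}.

\begin{proposition}\label{prop:major}
Put $c_m=(-1/2)^{m/2}/(m/2)!$ for even $m$, and $c_m=0$ for odd $m$. Then, for $n>2m$,
\[
  \sum_{m\textup{-sparse}~\chi}\phi(\chi)^3=c_m+O_m(1/n).
\]
\end{proposition}

\begin{proof}
Since $\phi(0)=1$, we may assume $m\geq1$. For a graph $\Gamma$ on $\{1,\dots,m\}$, let $|\Gamma|$ be its number of edges and $\kappa(\Gamma)$ its number of components. Say that $\Gamma$ \emph{kills} $r=(r_1,\dots,r_m)\in\hat G^m$ if the $r_i$ sum to zero on each component. Expanding the product over pairs below gives
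\begin{align*}
  (n)_m\,\phi(r_1,\dots,r_m,0,\dots,0)
  &=\sum_{x\in G^m}\ \prod_{i<j}(1-1_{x_i=x_j})\prod_{i=1}^m r_i(x_i)\\
  &=\sum_{\Gamma~\text{killing}~r}(-1)^{|\Gamma|}n^{\kappa(\Gamma)}.
\end{align*}
Cube this identity, sum over $r\in(\hat G\setminus\{0\})^m$, and multiply by the $\binom nm$ choices of support. The result is
\begin{equation}\label{eq:triples}
  \sum_{m\text{-sparse}~\chi}\phi(\chi)^3
  =\frac1{m!\,(n)_m^2}\sum_{\Gamma_1,\Gamma_2,\Gamma_3}
  (-1)^{|\Gamma_1|+|\Gamma_2|+|\Gamma_3|}\,n^{\kappa_1+\kappa_2+\kappa_3}R,
\end{equation}
where $\kappa_j=\kappa(\Gamma_j)$, and $R$ counts the $r\in(\hat G\setminus\{0\})^m$ killed by all three graphs. There are $O_m(1)$ triples, and $(n)_m^{-2}=(1+O_m(1/n))n^{-2m}$. We may therefore discard any triple with $n^{\kappa_1+\kappa_2+\kappa_3}R\leq n^{2m-1}$.

If one of the graphs has an isolated vertex then $R=0$. Otherwise $\kappa_j\leq m/2$ for each $j$, with equality only if $\Gamma_j$ is a perfect matching. Suppose that one graph, say $\Gamma_1$, is not a perfect matching. Then $\kappa_1+\kappa_2\leq m-1$. Since $\Gamma_3$ kills only $n^{m-\kappa_3}$ elements of $\hat G^m$, we have $R\leq n^{m-\kappa_3}$, and the triple can be discarded. This proves the proposition for odd $m$.

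Now suppose that all three graphs are perfect matchings. Any $r$ counted by $R$ has $r_i=-r_j$ along every edge $ij$ of their union, so it is determined by one coordinate from each component of the union. If the matchings are not all equal, this gives $R\leq n^{m/2-1}$, and again the triple can be discarded.

There remain $m!/(2^{m/2}(m/2)!)$ triples of equal perfect matchings. Each contributes $(-1)^{m/2}n^{3m/2}(n-1)^{m/2}$ to the sum on the right of~\eqref{eq:triples}, and the proposition follows.
\end{proof}

\section{Square-root cancellation}\label{sec:srh}

\begin{lemma}\label{lem:pointwise}
Let $\chi$ be $m$-sparse with $1\leq m<n$, and let $k=k(\chi)$. Then
\[
  |\phi(\chi)|^2\leq\frac{(em/k)^k}{N(\chi)}.
\]
\end{lemma}

\begin{proof}
Let $r_0=0,r_1,\dots,r_k$ be the distinct coordinates of $\chi$, with multiplicities $a_0,\dots,a_k$, and write $N=N(\chi)$. Consider the polynomial
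\[
  F(z_0,\dots,z_k)=\prod_{x\in G}\Big(\sum_{i=0}^k r_i(x)z_i\Big).
\]
Its coefficient of $z_0^{a_0}\cdots z_k^{a_k}$ is the sum of $\prod_x r_{c(x)}(x)$ over the $N$ colourings $c\colon G\to\{0,\dots,k\}$ that use each colour $i$ exactly $a_i$ times. A uniformly random $\pi\in S$ induces a uniformly random such colouring, in which $\pi(j)$ has colour $i$ when the $j$th coordinate of $\chi$ is $r_i$. Hence this coefficient is $N\phi(\chi)$.

On the torus where $|z_i|^2=a_i/n$ for all $i$, the AM--GM inequality and orthogonality of the $r_i$ give
\[
  |F(z)|^{2/n}\leq\E_{x\in G}\Big|\sum_{i=0}^k r_i(x)z_i\Big|^2=\sum_{i=0}^k|z_i|^2=1.
\]
Cauchy's coefficient estimate now shows that
\begin{equation}\label{eq:AH}
  N|\phi(\chi)|\leq\prod_{i=0}^k(n/a_i)^{a_i/2}.
\end{equation}

Put $w(j)=j!\,(e/j)^j$. The ratio $w(j+1)/w(j)=e(1+1/j)^{-j}$ lies between $1$ and $1+1/j$, and $w(1)=e$. Thus $w$ is increasing and $w(j)\leq ej$. Squaring~\eqref{eq:AH} and dividing by $N$, we obtain
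\[
  N|\phi(\chi)|^2\leq\frac{w(a_0)}{w(n)}\prod_{i=1}^k w(a_i)\leq\prod_{i=1}^k(ea_i)\leq(em/k)^k,
\]
where the last step is AM--GM with $a_1+\dots+a_k=m$.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:AH} is a special case of the bound of Aaronson and Hance~\cite{AH} for permanents with repeated columns, and the proof above is essentially theirs. The polynomial $F$ and the AM--GM step also appear in \cite[Theorem~4.1]{EMM}. There the coefficient is extracted by a Gaussian integral, which yields $\binom{n+k}{k}$ in place of $(em/k)^k$. The advantage of the torus is that the loss does not depend on $n$, so the bound remains useful for very sparse characters.
\end{remark}

\section{Sparseval}\label{sec:sparseval}

\begin{lemma}\label{lem:sparseval}
For $1\leq m\leq n$,
\[
  \sum_{m\textup{-sparse}~\chi}|\phi(\chi)|^2\leq(4en/m)^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $0<t\leq1/2$. We have $|\phi(\chi)|^2=\E_{\pi,\sigma\in S}\prod_i r_i(\pi(i)-\sigma(i))$, and $\sum_{r\neq0}r(x)=n1_{x=0}-1$. Summing over one coordinate of $\chi$ at a time therefore gives
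\[
  \sum_{\chi\in\hat G^n}t^{m(\chi)}|\phi(\chi)|^2
  =\E_{\pi,\sigma\in S}\prod_{i=1}^n\big(1-t+tn1_{\pi(i)=\sigma(i)}\big).
\]
Two independent random bijections agree on a given set of $j$ points with probability $1/(n)_j$. On expanding the product, the right side becomes
\[
  \sum_{j=0}^n(1-t)^{n-j}\frac{(tn)^j}{j!}
  \leq(1-t)^n\exp\Big(\frac{tn}{1-t}\Big)
  \leq\exp\Big(\frac{t^2n}{1-t}\Big)\leq e^{2t^2n}.
\]
So the sum in the lemma is at most $t^{-m}e^{2t^2n}$. Take $t=\frac12\sqrt{m/n}$.
\end{proof}

\begin{remark}
A sharper bound for $m\leq n/2$ is \cite[Theorem~5.1]{EMM}, and related bounds for $(\Z/2\Z)^d$ appear in the cryptographic literature~\cite{dinur,CHJ}. Weighting by $t^{m(\chi)}$ is the standard noise-stability device from the analysis of Boolean functions~\cite{odonnell}. The weighted sum is a permanent of the kind studied by Han and Niles-Weed~\cite{HNW}.
\end{remark}

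\section{Minor arcs}\label{sec:minor}

\begin{proposition}\label{prop:minor}
For every finite abelian group $G$ and every $m\geq1$,
\[
  \sum_{\chi\in X_m}|\phi(\chi)|^3\leq B_m:=\frac{(2e)^m}{\sqrt{\lceil m/100\rceil!}}+me^{-m/10}.
\]
\end{proposition}

\begin{proof}
We may assume $m<n$. First we note that every $\chi\in X_m$ satisfies
\begin{equation}\label{eq:orbit}
  N(\chi)\geq(n/m)^m\,k!\qquad\text{and}\qquad N(\chi)\geq2^m.
\end{equation}
For the first inequality, there are $\binom nm\geq(n/m)^m$ ways to choose the positions of the nonzero coordinates, and the $k$ blocks of equal values can be written into these positions in any of $k!$ orders. For the second, since $\chi$ is centred,
\[
  N(\chi)=\prod_{i=1}^k\binom{a_0+\dots+a_i}{a_i}\geq\prod_{i=1}^k\binom{2a_i}{a_i}\geq2^m.
\]
We will also use that $(em/k)^k$ is increasing in $k$ for $0<k\leq m$. Put $\delta=1/100$.

\emph{Many values: $k(\chi)>\delta m$.} Since $(em/k)^k\leq e^m$, Lemma~\ref{lem:pointwise} and~\eqref{eq:orbit} give
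\[
  |\phi(\chi)|\leq\frac{(em/n)^{m/2}}{\sqrt{\lceil\delta m\rceil!}}.
\]
Multiplying by the bound of Lemma~\ref{lem:sparseval}, we find that these characters contribute at most $(2e)^m/\sqrt{\lceil\delta m\rceil!}$.

\emph{Few values: $k(\chi)\leq\delta m$.} Fix $k$ with $1\leq k\leq\delta m$. An orbit is specified by its $k$ nonzero values and their multiplicities, so the number of orbits is at most
\[
  \binom nk\binom{m-1}{k-1}\leq(en/k)^k(em/k)^k\leq(n/m)^{\delta m}(e/\delta)^{2\delta m}.
\]
By~\eqref{eq:orbit}, the size $N$ of such an orbit satisfies
\[
  N^{1/2}=N^{\delta}N^{1/2-\delta}\geq(n/m)^{\delta m}\,2^{(1/2-\delta)m}.
\]
Hence, by Lemma~\ref{lem:pointwise}, the orbit contributes
\[
  N|\phi(\chi)|^3\leq(em/k)^{3k/2}N^{-1/2}
  \leq(e/\delta)^{3\delta m/2}\,(n/m)^{-\delta m}\,2^{-(1/2-\delta)m}.
\]
When we multiply by the number of orbits, the powers of $n/m$ cancel. The total for this value of $k$ is at most
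\[
  \Big((e/\delta)^{7\delta/2}\,2^{-(1/2-\delta)}\Big)^m\leq e^{-m/10},
\]
because $\frac7{200}(1+\log100)<0.2$ and $\frac{49}{100}\log2>0.3$. There are at most $m$ values of $k$, so these characters contribute at most $me^{-m/10}$.
\end{proof}

\begin{remark}
Each case has a precedent. In~\cite{EMM} an $L^\infty$ bound is multiplied by sparseval at low entropy, and orbits are counted at medium entropy. In~\cite{E} the sparse characters dominated by one value of order two are set aside and counted directly. Splitting according to $k/m$ is what allows both arguments to run for every $m$.
\end{remark}

\section{End of the argument}\label{sec:end}

Assume that $\sum_{x\in G}x=0$. As noted in Section~\ref{sec:outline}, $\phi$ is then constant on the cosets of the diagonal subgroup $\{(r,\dots,r):r\in\hat G\}$, which has order $n$. Every coset contains a centred character, obtained from any member by subtracting a most frequent coordinate. Choose one centred character from each coset, and let $Y_m\subset X_m$ be the set of chosen characters that are $m$-sparse. Then
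\[
  \frac1n\sum_{\chi\in\hat G^n}\phi(\chi)^3=\sum_{m\geq0}\ \sum_{\chi\in Y_m}\phi(\chi)^3.
\]
If $m<n/2$, an $m$-sparse character has $0$ as its unique most frequent coordinate, so it is the only centred member of its coset. In that case $Y_m$ consists of all the $m$-sparse characters.

Fix $M$ and let $n>2M$. Applying Proposition~\ref{prop:major} for $m\leq M$ and Proposition~\ref{prop:minor} for $m>M$, we get
\[
  \bigg|\frac1n\sum_{\chi\in\hat G^n}\phi(\chi)^3-\sum_{m\leq M}c_m\bigg|\leq O_M(1/n)+\sum_{m>M}B_m.
\]
The series $\sum_mB_m$ converges and does not depend on $G$, while
\[
  \sum_{m\geq0}c_m=\sum_{j\geq0}\frac{(-1/2)^j}{j!}=e^{-1/2}.
\]
Letting first $n$ and then $M$ tend to infinity shows that $\sum_\chi\phi(\chi)^3=(e^{-1/2}+o(1))n$, uniformly in $G$. By~\eqref{eq:fourier} this proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:cyclic}.\qed

\end{document}
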